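\documentclass[pra,onecolumn,amsfonts,amsmath]{revtex4-1}
\begin{document}

\title{Macroscopic superpositions of two Fermi spheres by nonadiabatic
stirring of 1D bosons with finite repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons with contact repulsion on a ring, stirred by a localized
barrier that is suddenly given the velocity $v=n\pi\hbar/mL$. The aim is a
superposition in which either no atom or every atom has acquired the velocity
$2v$. In the impenetrable limit, where this scheme was proposed, no external
potential reaches a fidelity above $1/2$ once $N,n\ge2$. A finite repulsion
removes this obstruction. For the full continuum Hamiltonian we prove that
(i) for every $N$ and $n$, and every repulsive coupling outside a discrete set,
the quench creates the superposition with a fidelity that tends to one as the
barrier is weakened, and (ii) at strong coupling the superposition forms at an
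explicit time proportional to the coupling, with error bounds polynomial in $N$
and $n$. For (ii) a single quench suffices when $N$ and $n$ are very different,
and two barrier pulses suffice whenever $N+n$ is even. The two components can
be Fermi spheres with no orbital in common.
\end{abstract}
\maketitle

\section{Introduction}

A gas on a ring in a superposition of two winding numbers is a many-body
interferometer. If the winding numbers of its $N$ atoms differ by $n$, a
rotation by an angle $\varphi$ produces the relative phase $Nn\varphi$. This
gain requires that the gas be found entirely in one flow state or entirely in
the other.

For strongly repulsive bosons such states are well understood when $n=1$. They
can be prepared with a rotating barrier, either adiabatically \cite{HEB} or by
fast control \cite{Schloss}, and have been proposed for rotation sensing
\cite{Cooper,Ragole}. In the impenetrable, or Tonks-Girardeau (TG), limit the
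two components are Fermi spheres that differ in one orbital only \cite{Cooper}.
Cat states of currents have also been proposed in ring superlattices
\cite{Nunnenkamp}, for attractive bosons \cite{Naldesi}, and recently in coupled
lattice rings \cite{Perez} and for weakly interacting atoms in two vortex modes
\cite{Dengis}.

Schenke, Minguzzi and Hekking \cite{SMH} proposed to reach any $n$ in the TG gas
by a quench of the barrier velocity. They found Rabi oscillations of the
current, later studied after phase imprinting as well \cite{Polo}, and described
the intermediate state as a superposition of two Fermi spheres. Their exact
solution is a Slater determinant in which each orbital is separately split
between the spheres. As we show below, the probability of finding a complete
sphere is then exponentially small in $\min(N,n)$, and no other drive of the TG
gas gives a faithful superposition.

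In this work we show that the same quench does create the all-or-nothing
superposition when the repulsion is finite. There are two mechanisms. At strong
coupling, the correction to the TG limit entangles the split orbitals and
gathers the probability into the two complete spheres at a definite time
(Sec.~\ref{sec:strong}). At a generic coupling, a weak barrier transfers $n$
units of winding to the whole gas in one step (Sec.~\ref{sec:generic}). To our
knowledge these are the first preparations with a controlled error of such
states in the repulsive continuum gas for $N,n\ge2$. No truncation of modes is
assumed.

Several ingredients are known. The $1/g$ correction to the TG gas goes back to
Lieb and Liniger \cite{LL} and can be viewed as a weak interaction between
fermions \cite{Cheon}. A quadratic spectrum creates cat states at half the
revival time \cite{Yurke}, as exploited for spins and Bose-Josephson junctions
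\cite{Molmer,Micheli}. Our resolvent estimate follows the theory of
large-coupling convergence \cite{Brasche}.

\section{Nonadiabatic stirring and the impenetrable limit}
\label{sec:model}

We take $N\ge2$ bosons of mass $m$ on a ring of circumference $L$, with
interaction $g\delta(x_j-x_l)$ and barrier $U_0\delta(x-vt)$. The velocity is
$v=n\pi\hbar/mL$ with integer $n\ge1$. Lengths are measured in units of $L/2\pi$
and times in units of $mL^2/2\pi^2\hbar$. In the frame of the barrier, up to a
constant,
\begin{equation}
H=\sum_{j}\left[p_j^2+u\,\delta(x_j)\right]+2c\sum_{j<l}\delta(x_j-x_l),
\qquad p_j=-i\partial_j-\frac n2,
\label{H}
\end{equation}
with periodic boundary conditions, $c=mgL/2\pi\hbar^2$ and
$u=mU_0L/\pi\hbar^2$. The Lieb-Liniger parameter is $\gamma=2\pi c/N$. As in
Ref.~\cite{SMH}, the gas starts in its ground state with the barrier at rest,
and $\Psi(t)$ denotes its state after the quench. We set
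\begin{equation}
s=\min(N,n),\qquad M=\max(N,n),\qquad P=\sum_jp_j .
\end{equation}
The letter $C$ denotes numerical constants, independent of all parameters.

Let $\Psi_0$ be the ground state of the gas at rest without a barrier, and let
$\Psi_n=e^{in\sum_jx_j}\Psi_0$ be the same state moving at velocity $2v$. The
fidelity of a state $\Psi$ with $(\Psi_0+e^{i\theta}\Psi_n)/\sqrt2$, for the
best $\theta$, is
\begin{equation}
{\cal F}=\tfrac12(a_0+a_n)^2,\qquad
a_0=|\langle\Psi_0|\Psi\rangle|,\quad a_n=|\langle\Psi_n|\Psi\rangle| .
\end{equation}
It is the same in the laboratory frame. The state $\Psi_0$ itself has
${\cal F}=1/2$. A state within distance $\delta$ of such a superposition has
$1-{\cal F}\le\delta^2$.

For $c=\infty$ the state is ${\cal A}=\prod_{j<l}{\rm sgn}(x_j-x_l)$ times a
Slater determinant, and it remains so under any time-dependent external
potential \cite{Girardeau}. Every such state obeys
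\begin{equation}
a_0a_n\le2^{-s},\qquad\text{and}\qquad {\cal F}\le\tfrac12\quad\text{if }s\ge2 .
\label{nogo}
\end{equation}
The second inequality is a known fact about Slater determinants \cite{Zhang}.
Both follow from a short argument. The two Fermi spheres share $N-s$ orbitals.
Annihilating these leaves a determinant of $s$ particles with norm at most one.
Let the columns of $U$ be its orthonormal orbitals, and let $\Pi_0$ and $\Pi_n$
project on the unshared orbitals of each sphere. Put
$y={\rm tr}(U^\dagger\Pi_0U)/s$. The inequality of arithmetic and geometric
means gives $a_0^2\le\det(U^\dagger\Pi_0U)\le y^s$. Since $\Pi_0+\Pi_n\le1$, it
also gives $a_n^2\le(1-y)^s$. Hence $a_0a_n\le2^{-s}$, and $a_0+a_n\le1$ for
$s\ge2$.

\section{Dynamical solution at large finite repulsion}
\label{sec:spin}

The orbitals of the mapped Fermi gas are
$e_p(x)=e^{i(p+n/2)x}/\sqrt{2\pi}$, with $p\in\mathbb Z+(N+n+1)/2$ and
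$0\le x\le2\pi$. The sphere at rest fills $-(N+n-1)/2\le p\le(N-n-1)/2$. It
consists of a core of $N-s$ orbitals, symmetric under $p\to-p$, and of $s$
orbitals $p=-q_l$, where
\begin{equation}
q_l=\frac M2+k_l,\qquad k_l=l-\frac{s+1}2,\qquad l=1,\dots,s .
\end{equation}
Let ${\cal M}$ be spanned by the $2^s$ determinants in which the core is filled
and exactly one orbital of each pair $\pm q_l$ is occupied. We write
$\sigma_l^z=\pm1$ for this choice, and $S_\alpha=\sum_l\sigma_l^\alpha$. All
these states have the same kinetic energy $E$, and $P=\sum_lq_l\sigma^z_l$ on
${\cal M}$. The fully polarized states $\Phi_\downarrow$ and $\Phi_\uparrow$ are
the spheres at rest and at velocity $2v$.

We find that the dynamics is governed by
\begin{equation}
H_{\rm spin}=\frac u{2\pi}S_x+\frac2{\pi c}P^2 .
\label{Hspin}
\end{equation}
More precisely, let $\epsilon=u+M^2/c$ and
$\tilde H=H_{\rm spin}+E+Nu/2\pi-2NE/\pi c$. For all $c>0$, $u\ge0$, $t\ge0$
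and all normalized $\Phi\in{\cal M}$,
\begin{equation}
\big\|e^{-iHt}{\cal A}\Phi-{\cal A}e^{-i\tilde Ht}\Phi\big\|
\le C\left(N\epsilon+N^3M\epsilon^2t\right).
\label{reduction}
\end{equation}
In addition, with suitable phases,
\begin{equation}
\|\Psi(0)-{\cal A}\Phi_\downarrow\|+\|\Psi_0-{\cal A}\Phi_\downarrow\|
+\|\Psi_n-{\cal A}\Phi_\uparrow\|\le CN^2\epsilon .
\label{initial}
\end{equation}
When $u\propto1/c$, the error is thus $O(1/c)$ for times of order $c$. The proof
has five steps. We may assume $N\epsilon\le1$, since the bounds are otherwise
trivial.

\emph{Trial states.} We dress $\Phi$ with the cusps due to the interaction and
to the barrier,
\begin{equation}
J\Phi={\cal A}(1+Y)\Phi,\qquad Y=\frac2cD+uG .
\end{equation}
The first operator is
\begin{equation}
D=\sum_jd_j\partial_j,\qquad d_j=\sum_{l\ne j}\xi(x_j-x_l),\qquad
\xi(r)=\frac{{\rm sgn}\,r}2-\frac r{2\pi}\quad(|r|<2\pi).
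\end{equation}
The function $\xi$ is a periodic sawtooth, and $D=i\sum_jd_jp_j$ because
$\sum_jd_j=0$. The second operator is $G=\sum_jb^{(j)}$, where the one-body
operator $b$ acts as
\begin{equation}
b\,e_p=\frac{e^{inx/2}}{(2\pi)^{3/2}}\times
\begin{cases}(\pi-x)\sin(px)/p,&p\ne0,\\ x(2\pi-x)/2,&p=0.\end{cases}
\end{equation}
The function $be_p$ vanishes at the barrier, and its derivative jumps there by
$e_p(0)$. Elsewhere, $(-i\partial-n/2)^2-p^2$ maps it to $(e_p+e_{-p})/2\pi$
for $p\neq0$, and to $e_0/2\pi$ for $p=0$. The function $J\Phi$ is symmetric,
periodic, continuous and piecewise smooth.

\emph{Residual.} Let $h$ be the quadratic form of $H$, and let $K=\sum_jp_j^2$
act away from the hyperplanes $x_j=0$ and $x_j=x_l$. For a symmetric,
continuous, piecewise smooth $F$, integration by parts gives
\begin{equation}
h(\chi,F)=\int\chi^*KF+\sum_j\int_{x_j=0}\chi^*\left(uF-[\partial_jF]\right)
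+2\sum_{j<l}\int_{x_j=x_l}\chi^*\left(cF-\partial_{jl}F\right).
\label{parts}
\end{equation}
Here $\chi$ is any state in the form domain, the brackets denote the jump at
the barrier, and $\partial_{jl}=\partial_j-\partial_l$ is taken at
$x_j=x_l+0^+$.

Away from the hyperplanes, $\partial_kd_j=(1-N\delta_{jk})/2\pi$. On ${\cal M}$
we therefore have
\begin{equation}
[K,D]=2\sum_{j,k}(\partial_kd_j)p_kp_j=\frac{P^2-NE}\pi,
\qquad [K,G]=\frac{N+S_x}{2\pi},
\end{equation}
so that $K(1+Y)\Phi=E(1+Y)\Phi+(\tilde H-E)\Phi$. At a contact, $\Phi$, $G\Phi$
and the tangential derivatives of $\Phi$ vanish. Hence
$D\Phi=\partial_{jl}\Phi/2$ there, and $cJ\Phi={\cal A}\partial_{jl}\Phi$. At
the barrier, $[\partial_jG\Phi]=\Phi$. The leading terms in Eq.~(\ref{parts})
cancel, and the residual
$R(\chi,\Phi)=h(\chi,J\Phi)-\langle\chi|J\tilde H\Phi\rangle$ is exactly
\begin{equation}
R=-\int\chi^*{\cal A}Y(\tilde H-E)\Phi
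+u\sum_j\int_{x_j=0}\chi^*{\cal A}Y\Phi
-2\sum_{j<l}\int_{x_j=x_l}\chi^*{\cal A}\,\partial_{jl}Y\Phi .
\label{residual}
\end{equation}

\emph{Size of the residual.} Suppose $F=\sum_pw_p(x_j)F_p$, with $F_p$
independent of $x_j$. By the Cauchy-Schwarz inequality, the squared norm of $F$
on $x_j=0$ or on $x_j=x_l$ is at most
$\sup_x\sum_p|w_p(x)|^2\sum_p\|F_p\|^2$. States of ${\cal M}$ involve at most
$2N$ orbitals, all with $|p|\le M$. The supremum is thus at most $CN$ for
$w_p=e_p$ and for $w_p=(-i\partial-n/2)be_p$. It is at most $C$ for $w_p=be_p$,
because $|be_p|\le C/(1+|p|)$; in particular $\|b\|\le C$. Using
$|d_j|\le N/2$ and $N\le M$, and summing the $N$ terms of $D$ and of $G$, we get
\begin{equation}
\|Y\Phi\|\le CN\epsilon,\qquad
\|Y\Phi\|_{x_j=0}\le CN^{3/2}\epsilon,\qquad
\|\partial_{jl}Y\Phi\|_{x_j=x_l}\le CN^{3/2}M\epsilon .
\label{Ybounds}
\end{equation}
Also $\|\tilde H-E\|\le CN^2\epsilon$.

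We test the residual on $\chi=\Lambda(H+\Lambda)^{-1}\psi$, where
$\Lambda=NM^2$ and $\psi$ is any normalized bosonic state. Then $\|\chi\|\le1$
and $h(\chi,\chi)\le\Lambda$, so $\|p_j\chi\|\le M$ by symmetry. The
one-dimensional Sobolev inequality in the variable $x_j$,
\begin{equation}
\|F\|^2_{\rm hyperplane}\le\|F\|^2/2\pi+2\|F\|\,\|p_jF\| ,
\label{sobolev}
\end{equation}
gives $\|\chi\|_{x_j=0}\le C\sqrt M$.

On the contacts $\chi$ is much smaller. To see this, let $H_F=\sum_jh_j$ be the
Hamiltonian of free fermions with the barrier, and put
$\phi=\Lambda(H_F+\Lambda)^{-1}{\cal A}\psi$. We have
$\|H_F\phi\|\le\Lambda$ and $h_j\ge p_j^2$. Thus $\|p_j\phi\|\le M$ and, for
$j\ne l$,
\[
\|p_jp_l\phi\|^2\le\langle\phi|h_jh_l|\phi\rangle\le\frac{\Lambda^2}{N(N-1)}
\le2M^4 .
\]
Write $\|\cdot\|_\partial^2$ for the sum of the squared norms over all contacts.
Equation~(\ref{sobolev}) yields $\|\partial_{jl}\phi\|_\partial\le CNM^{3/2}$.
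By Eq.~(\ref{parts}), first for finite sums of eigenstates of $H_F$ and then by
continuity, the difference $\eta=\chi-{\cal A}\phi$ obeys
\begin{equation}
h(\chi',\eta)+\Lambda\langle\chi'|\eta\rangle
=2\sum_{j<l}\int_{x_j=x_l}\chi'^*{\cal A}\,\partial_{jl}\phi
\label{difference}
\end{equation}
for every $\chi'$ in the form domain. Choosing $\chi'=\eta$, which equals $\chi$
on the contacts, gives
\begin{equation}
\|\chi\|_\partial\le\frac1c\|\partial_{jl}\phi\|_\partial\le\frac{CNM^{3/2}}c .
\label{contact}
\end{equation}
The three terms of Eq.~(\ref{residual}) are now bounded by $CN^3\epsilon^2$,
$CN^{5/2}M^{1/2}\epsilon^2$ and $CN^{7/2}M^{1/2}\epsilon^2$. Altogether
$|R|\le CN^3M\epsilon^2$.

\emph{Time evolution.} Define $J'=(H+\Lambda)^{-1}J(\tilde H+\Lambda)$, whose
range lies in the domain of $H$. For the above $\chi$ one has
$R(\chi,\Phi)=\Lambda\langle\psi|(J-J')\Phi\rangle$. Therefore
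$\|J-J'\|\le CN^3M\epsilon^2/\Lambda$, and $\|J'-{\cal A}\|\le CN\epsilon$.
Moreover $\|\tilde H\|\le C\Lambda$, so
\begin{equation}
\|HJ'-J'\tilde H\|=\|(J-J')(\tilde H+\Lambda)\|\le CN^3M\epsilon^2 .
\label{quasimode}
\end{equation}
Integrating the derivative of $e^{iHt}J'e^{-i\tilde Ht}$ proves
Eq.~(\ref{reduction}).

\emph{Ground states.} The preceding steps also hold for $n=0$, where $M=N$ and
${\cal M}$ contains only the Fermi sphere. Choosing $\chi'=\chi$ in
Eq.~(\ref{difference}) and using Eq.~(\ref{contact}) gives
$|\langle\psi|\eta\rangle|\le CN^2/c$. This bounds the norm of the difference
between $\Lambda(H+\Lambda)^{-1}$ and its TG counterpart. For $u=0$ the second
TG level is $E+N$. By the min-max principle the second level of $H$ is then at
least $E+N-CN^5/c$, and the barrier only raises it. If $N^2\epsilon$ is below a
small constant, all excited levels thus exceed the number $\tilde H$ by $N/2$.
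Equation~(\ref{quasimode}) then places the ground state within $CN\epsilon$ of
the mapped Fermi sphere. Applying this with and without the barrier, and
boosting, proves Eq.~(\ref{initial}). For larger $N^2\epsilon$ that equation is
trivial.

\section{State of the system at strong coupling}
\label{sec:strong}

For $c\to\infty$ at fixed time, Eq.~(\ref{Hspin}) rotates each spin
independently. This is the weak-barrier solution of Ref.~\cite{SMH}. When the
current reaches half its maximum, all $2^s$ configurations are equally likely
and ${\cal F}=2^{1-s}$. For the values $N=9$ and $n=14$ used there, this is
$1/256$. At finite $c$, the term $P^2$ changes the state on times proportional
to $c$.

\subsection{A single quench}

Let $\ell$ be a positive integer with the parity of $s$. We find that the choice
\begin{equation}
u=\frac{\ell M^2}c,\qquad T=\frac{\pi^2c}{2M^2}
\label{choice}
\end{equation}
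gives, for the state $\Psi(T)$,
\begin{equation}
\sqrt{1-{\cal F}}\le C\left(\frac{s^{5/2}}M+\frac{s^3}\ell
+\frac{N^3M^3\ell^2}c\right).
\label{single}
\end{equation}
The fidelity therefore tends to one when $M\gg s^{5/2}$, $\ell\gg s^3$ and
$c\gg N^3M^3\ell^2$. This covers disjoint spheres with $n\gg N^{5/2}$, as well
as large gases with $n\ll N^{2/5}$.

The last term in Eq.~(\ref{single}) comes from Eqs.~(\ref{reduction}) and
(\ref{initial}), since $\epsilon\le2\ell M^2/c$. It remains to solve the spin
problem, for which
\begin{equation}
TH_{\rm spin}=\frac\pi4\left[\ell S_x+\left(S_z+\frac{2Q}M\right)^2\right],
\qquad Q=\sum_lk_l\sigma_l^z .
\end{equation}

We first drop $Q$. The evolution without $Q$ keeps $\Phi_\downarrow$ symmetric
under permutations of the spins. As $\sum_lk_l=0$, a normalized symmetric state
has $\|Q\Phi\|^2\le2\sum_lk_l^2\le s^3/6$. The omitted operator is
$(\pi/M)(S_z+Q/M)Q$, and $\|S_z+Q/M\|\le2s$. By Duhamel's formula the error is
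at most $Cs^{5/2}/M$.

Next we average over the fast rotation about $x$. Put
\[
W=\tfrac12(S_z^2-S_y^2),\qquad \Gamma=\frac i{8\ell}(S_yS_z+S_zS_y),
\]
so that $\ell[S_x,\Gamma]=-W$ and $\|\Gamma\|\le s^2/4\ell$. The unitary
$e^\Gamma$ transforms $\ell S_x+S_z^2$ into $\ell S_x+S_z^2-W$, up to a
remainder of norm at most $\|[S_z^2,\Gamma]\|+\|[W,\Gamma]\|$. These commutators
are cubic in the $S_\alpha$, so the total error is at most $Cs^3/\ell$. On
symmetric states, $S_z^2-W=[s(s+2)-S_x^2]/2$.

Write $S_x=s-2\nu$, where $\nu$ has integer eigenvalues. Up to a phase, the
averaged evolution operator is
\begin{equation}
\exp\left\{\frac{i\pi}2\left[\nu^2+(\ell-s)\nu\right]\right\}
=\frac{e^{\pm i\pi/4}+e^{\mp i\pi/4}\prod_l\sigma_l^x}{\sqrt2}.
\label{gate}
\end{equation}
Indeed the left side equals $1$ for even $\nu$ and $\pm i$ for odd $\nu$, with a
sign fixed by $\ell-s$, while $(-1)^\nu=\prod_l\sigma^x_l$. This operator turns
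$\Phi_\downarrow$ into $(\Phi_\downarrow\mp i\Phi_\uparrow)/\sqrt2$, up to a
phase, which proves Eq.~(\ref{single}).

\subsection{Two barrier pulses}

The condition $M\gg s^{5/2}$ can be removed by interrupting the stirring. Let
$N+n$ be even, which includes the adjacent disjoint spheres $n=N$. Take
$u=c^{-1/2}$ and proceed as follows:
\begin{enumerate}
\item Stir for a time $\pi^2\sqrt c/2$.
\item Switch the barrier off for a time $\pi^2c/4$.
\item Stir again for a time $\pi^2\sqrt c/2$, with the barrier at $x=a$ in the
moving frame. Here $a=0$ for even $N$ and $a=\pi/2$ for odd $N$.
\end{enumerate}
The final state satisfies
\begin{equation}
1-{\cal F}\le\frac{CM^8}c .
\label{pulsed}
\end{equation}

To derive this we may assume $c\ge M^8$. We apply Eq.~(\ref{reduction}) to each
stage, translating by $a$ in the last one. Together with Eq.~(\ref{initial}),
this costs at most $CM^4/\sqrt c$ in norm. Dropping $P^2$ during the pulses
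costs the same, since $\|P\|=Nn/2$. The three stages then act as
$e^{-i\pi S_x/4}$, $e^{-i\pi P^2/2}$ and $e^{-iaP}e^{-i\pi S_x/4}e^{iaP}$.

The spectrum of $P$ is integer for even $N$ and half-odd for odd $N$. Checking
the residues of $P$ modulo $4$ gives, respectively,
\begin{equation}
e^{-i\pi P^2/2}=e^{-i\pi/4}\,\frac{1+ie^{i\pi P}}{\sqrt2},\qquad
e^{-i\pi P^2/2}=e^{-i\pi/8}e^{-i\pi P/2}\,\frac{1+e^{i\pi P}}{\sqrt2}.
\end{equation}
Because $N+n$ is even, every $2q_l$ is odd. Hence $e^{i\pi P}$ equals
$\prod_l\sigma_l^z$ up to a phase, and it anticommutes with $S_x$. Up to a
phase, the complete sequence is
\begin{equation}
\frac{e^{-iaP}}{\sqrt2}\Big(e^{-i\pi S_x/2}+\zeta\prod_l\sigma_l^z\Big),
\qquad|\zeta|=1 .
\end{equation}
The first term takes $\Phi_\downarrow$ to $\Phi_\uparrow$ and the second leaves
it in place, in both cases up to a phase. This proves Eq.~(\ref{pulsed}).

At fixed $N$ and $n$ the fidelity thus tends to one as $c\to\infty$, although
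for $s\ge2$ it cannot exceed $1/2$ at $c=\infty$. The two statements are
compatible because the waiting time diverges with $c$.

\section{State of the system at arbitrary coupling}
\label{sec:generic}

We now fix $N$, $n$ and $c>0$, and let the barrier become weak. The relevant
matrix element is
\begin{equation}
f(c)=\Big\langle\Psi_n\Big|\sum_j\delta(x_j)\Big|\Psi_0\Big\rangle
=\frac N{2\pi}\int\Psi_0^2\,\cos\Big[n\sum_j(x_j-x_1)\Big],
\label{f}
\end{equation}
where we used that $\Psi_0$ is real, even and translation invariant. This is the
form factor of $n$ umklapp processes, whose large-$N$ behavior has been studied
in Ref.~\cite{Shashi}. Here we need it at finite $N$. It vanishes for the ideal
gas, and for the TG gas when $s\ge2$.

Our result is the following. For each $N$ and $n$ there is a set of exceptional
couplings, finite in every bounded interval, outside of which $f(c)\ne0$ and
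\begin{equation}
\Psi(t)=e^{i\theta(t)}\left[\cos\frac{\Delta t}2\,\Psi_0
-i\sin\frac{\Delta t}2\,\Psi_n\right]+O(u),\qquad \Delta=2uf(c)+O(u^2).
\label{rabi}
\end{equation}
The error is in norm and uniform in $t$; its constant depends on $N$, $n$ and
$c$. The gas therefore oscillates as a whole between the two flow states, and
\begin{equation}
1-{\cal F}=O(u^2)\qquad\text{at}\qquad t=\frac\pi{4u|f(c)|}.
\label{generic}
\end{equation}

The proof treats $c$ as a variable on the whole real axis. The delta terms are
infinitesimally form bounded with respect to the kinetic energy. Hence $H$ has
compact resolvent and is an analytic family of type (B) in either parameter
\cite{Kato}. Near each real parameter value, every eigenvalue then splits into
finitely many analytic branches, with eigenvectors analytic in the form norm.
The ground state $\Psi_0$ is positive and nondegenerate for every real $c$.
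Consequently its energy and $f(c)$ are real analytic on the whole axis.

\emph{The doublet is isolated.} For $u=0$, the states $\Psi_0$ and $\Psi_n$ share
an eigenvalue $E_*(c)$ of $H$. Near any point, each neighboring branch either
coincides with $E_*(c)$ identically or meets it at isolated points. The number
of coinciding branches is locally constant, and so is the same on the whole
axis.

We evaluate this number near $c=0$, where $E_*=Nn^2/4$. A collision within this
level conserves the momentum and the energy of a pair, so in one dimension it
can only exchange the two momenta. The interaction restricted to the level is
therefore diagonal in the occupation numbers $N_k$ of the laboratory momenta,
with the value
\begin{equation}
\frac c{2\pi}\Big(2N^2-N-\sum_kN_k^2\Big).
\end{equation}
The slope of $E_*$ is obtained only if all atoms occupy one mode, and within the
level that mode must be $k=0$ or $k=n$. Thus $E_*(c)$ has multiplicity exactly
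two, except on a set with no finite accumulation point.

\emph{The matrix element is not identically zero.} We continue it to strong
attraction and show that $f(c)\to N/2\pi$ as $c\to-\infty$. On the infinite
line, the bottom of the $N$-particle spectrum is
${\cal E}_N=-c^2N(N^2-1)/12$, with wavefunction
$\exp(-\frac{|c|}2\sum_{j<l}|x_j-x_l|)$ \cite{McGuire}. Multiply this function
by a fixed smooth cutoff in the relative coordinates, and use it as a trial
state on the ring. The energy of $\Psi_0$ in the laboratory frame is then at
most ${\cal E}_N+O(1)$.

For a lower bound, let ${\cal U}$ be any neighborhood of the configurations in
which all atoms coincide. Cover configuration space by finitely many small
balls, each of which either lies in ${\cal U}$ or separates the atoms into two
groups that never touch. Take a subordinate smooth partition
$\sum_\alpha\omega_\alpha^2=1$, independent of $c$. Each
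$\omega_\alpha\Psi_0$ can be regarded as a state on the line. Its energy per
unit squared norm is at least ${\cal E}_N$. In a ball of the second kind, with
groups of sizes $N_1$ and $N_2$, it is at least
\[
{\cal E}_{N_1}+{\cal E}_{N_2}={\cal E}_N+\tfrac14c^2NN_1N_2
\ge{\cal E}_N+\tfrac12c^2 .
\]
By the IMS localization formula \cite{Cycon}, the energy of $\Psi_0$ is the sum
of the energies of these pieces minus
$\int\Psi_0^2\sum_\alpha|\nabla\omega_\alpha|^2$, which is $O(1)$. Comparing the
two bounds shows that the probability outside ${\cal U}$ is $O(c^{-2})$. The
cosine in Eq.~(\ref{f}) therefore tends to one in probability, and
$f\to N/2\pi$. Being analytic, $f$ has finitely many zeros in any bounded
interval.

\emph{Dynamics.} Exclude these zeros and the degeneracy points found above. The
reflection $\Psi(x)\mapsto e^{in\sum_jx_j}\Psi(-x)$ commutes with $H$ and
exchanges $\Psi_0$ with $\Psi_n$. For $u=0$, the states
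$\Psi_\pm=(\Psi_0\pm\Psi_n)/\sqrt2$ are nondegenerate within their symmetry
sectors. For small $u$ they become eigenstates $\Psi_\pm+O(u)$ with energies
$E_*+u(N/2\pi\pm f)+O(u^2)$. The initial state is $\Psi_0+O(u)$. Expanding it in
these two eigenstates leaves a remainder whose norm is $O(u)$ at all times. This
proves Eq.~(\ref{rabi}), and Eq.~(\ref{generic}) follows.

As an illustration, for $N=2$ one has $\Psi_0\propto\cos[k(|x_1-x_2|-\pi)]$ with
$2k\tan\pi k=c$ and $0<k<1/2$. Then
\begin{equation}
f=-\frac{4k^2\sin2\pi k}{\pi(n^2-4k^2)(2\pi k+\sin2\pi k)} .
\end{equation}
For $n\ge2$ this vanishes in the ideal and TG limits, and nowhere in between.

\section{Observability with ultracold atoms}

In physical units, Eq.~(\ref{choice}) reads
\begin{equation}
U_0=\frac{2\ell\hbar^2V^2}g,\qquad T=\frac{\pi gL}{8\hbar V^2},
\qquad V=\max(v,v_F),
\end{equation}
where $v_F=N\pi\hbar/mL$. The superposition has the same mean current and the
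same fermionic occupation numbers as the product state of Ref.~\cite{SMH}. The
distribution of the total angular momentum tells them apart. In the
superposition it has two peaks, at $0$ and $Nn\hbar$, and $P$ has variance
$N^2n^2/4$. In the product state the variance is
$\sum_lq_l^2=s(3M^2+s^2-1)/12$. The quantum Fisher information for rotations is
four times this variance. It is thus larger by a factor of at least $3s/4$,
which is $3N/4$ for disjoint spheres.

The coherence can be tested with the barrier itself. Once the superposition has
formed in a single quench, displace the barrier by an angle $\varphi$ and stir
for the same time again. By Eq.~(\ref{gate}) or Eq.~(\ref{rabi}), the
probability of ending in $\Psi_n$ is $\cos^2(Nn\varphi/2)$, up to the errors
bounded above. An equal incoherent mixture of $\Psi_0$ and $\Psi_n$ gives $1/2$
for all $\varphi$.

Our bounds assume zero temperature, a fixed atom number and an exactly resonant
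velocity. The conditions in Eqs.~(\ref{single}) and (\ref{pulsed}) are
sufficient, and we do not claim that their exponents are optimal. Taken
literally, they require couplings far beyond present experiments.
Equation~(\ref{generic}) applies at moderate coupling, but we have no bound on
how its formation time grows with $N$ and $n$.

\section{Summary and perspectives}

A quench of the barrier velocity can place a repulsive Bose gas in a
superposition of two flow states with any difference of winding number, provided
that the repulsion is finite. The impenetrable gas admits no such superposition
for $N,n\ge2$, whatever the external drive. For all finite couplings outside a
discrete set, the fidelity tends to one as the barrier is weakened. At strong
coupling, a single quench for very different $N$ and $n$, or two pulses for even
$N+n$, creates the superposition of two Fermi spheres with a coupling and a time
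polynomial in $N$ and $n$.

Three questions remain open. The first is whether $f(c)$ has any zero at finite
repulsion. The second is to find a polynomial-time protocol for odd $N+n$ when
$n$ and $N$ are comparable. The third is whether a polynomial formation time is
possible at fixed $\gamma$ as $N$ grows.

\end{document}
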